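# Output-sensitive updates of merge trees and dendrograms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The merge tree of a graph with ordered vertices is an increasing tree. Single-linkage dendrograms and elimination trees are special cases. When the graph is a forest, an edge insertion can be processed in time nearly proportional to the number of pointers that change, but the corresponding problem for deletions has remained open. We solve it for arbitrary graphs and arbitrary batches of updates: $k$ updates that change $c$ pointers take deterministic amortized time $O((k+c)\log^4 n)$. In a forest, a deletion inverts the splice operation from the proof of the edge-weighted hook formula of Féray, Goulden and Lascoux. We also maintain zero-dimensional persistence diagrams, and show under the OMv conjecture that the cost cannot be charged to the changes in the diagram alone.

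**Keywords:** increasing tree, merge tree, dendrogram, persistence diagram, dynamic graph algorithm.

## 1. Introduction

### 1.1. Background

The single-linkage dendrogram of a weighted graph records how Kruskal's algorithm joins components [13]. The same object appears as the elimination tree of a sparse symmetric matrix [16], and as the merge tree of a function in computational topology. We describe all three as increasing forests.

Vertices are distinct elements of a totally ordered set. A rooted forest $F$ is given by its *father* function $f$, where $f(v)=0$ for a root and the symbol $0$ is smaller than every vertex. It is *increasing* if $f(v)<v$ for all $v$. The *hook* $\mathfrak h(v)$ consists of $v$ and its descendants, and $\mu(v)=\max\mathfrak h(v)$. For a graph or forest $G$, we write $G_{>t}$ and $G_{\ge t}$ for the subgraphs induced by the vertices $>t$ and $\ge t$.

The *merge forest* $M(G)$ is built by taking the vertices $u$ in decreasing order. The sons of $u$ are the least vertices of those components of $G_{>u}$ that contain a neighbour of $u$. By induction:

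- $M(G)_{>t}$ and $G_{>t}$ have the same components;
- $\mathfrak h(v)$ is the component of $v$ in $G_{\ge v}$;
- $f(v)$ is the largest vertex below $v$ with a neighbour in $\mathfrak h(v)$, if there is one.

A vertex is a *peak* if it has no son in $M(G)$, a *saddle* if it has at least two, and *critical* in either case. In the *reduced merge forest* $R(G)$, the father of a critical vertex is its nearest critical ancestor, and all other vertices are isolated. For a peak $z$, let $\delta(z)$ be the largest ancestor $u$ with $\mu(u)>z$, or $0$ if there is none. The pairs $(z,\delta(z))$ form the zero-dimensional *persistence diagram*.

With the order reversed, $M(G)$ is the elimination forest of $G$. To obtain the dendrogram of a graph with distinct edge weights, subdivide each edge by a new vertex. Make heavier edges give smaller vertices, and put the original vertices above all the new ones. The dendrogram is the reduced merge forest of the result.

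Suppose now that $G$ changes. One edge can alter almost every father, so the natural goal is time nearly proportional to the number $c$ of fathers that do change. For insertions into a forest this is known. Georgiadis, Kaplan, Shafrir, Tarjan and Werneck [12] merge two root paths in $O(\log n)$ time per change, and De Man, Dhulipala and Gowda [9] insert an edge into a dendrogram in time $O(c\log(1+n/c))$.

For deletions, the bound in [9] is $O(h\log(1+n/h))$, where $h$ is the height, and an output-sensitive bound was left open. Their bound can be linear in $n$ when $c$ is constant. The "cut" operation of [12] is a different one, since it removes an edge of $M(G)$ and not of $G$. The updates of elimination trees by Davis and Hager [8] also traverse root paths.

In topology, the algorithms of [6, 10] exchange two consecutive values at a time, and one update may require linearly many exchanges. Cultrera di Montesano, Edelsbrunner, Henzinger and Ost [7] obtain output-sensitive updates for functions on paths, counting the changes in an augmented form of the diagram. To our knowledge, no output-sensitive bound for deletions was known for general forests.

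Increasing trees also appear in the hook formula of Féray, Goulden and Lascoux [11], which evaluates
$$\sum_T\ \prod_{v=2}^r\Big(x_{f(v)}\sum_{u\in\mathfrak h(v)}y_{v,u}\Big)$$
as a product, the sum being over increasing trees on $\{1,\dots,r\}$. Two ideas from their proof have counterparts here.

The first is to expand the product by choosing a vertex $g(v)\in\mathfrak h(v)$ for each $v$. Carrell [3] put these terms in bijection with labelled trees. For us, such a choice certifies that a forest equals $M(G)$.

The second concerns their *splice* operation, which merges two root paths. They undo a splice by finding the connected components of an auxiliary graph. We do this with a different auxiliary graph, the union of $G$ and the forest itself, whose connectivity can be maintained without visiting the unchanged part of the path.

### 1.2. The main result

An *update* inserts or deletes an edge or an isolated vertex, and a *batch* is a sequence of updates. Changing the value of a vertex of degree $\Delta$ is a batch of $2\Delta+2$ updates. We treat absent vertices as isolated, so only the edge updates need attention. Throughout, $n$ bounds the number of vertices present, comparisons take constant time, and amortized bounds refer to a sequence that starts without edges.

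For a given batch, let $c_M$ and $c_R$ be the numbers of vertices whose father in $M(G)$, respectively $R(G)$, differs before and after the batch. Let $d$ be the number of pairs that enter or leave the diagram. These are net changes: intermediate states are not counted.

**Theorem 1.1.** *For arbitrary graphs, there are deterministic algorithms that process a batch of $k$ updates and maintain explicitly*

*(a) $M(G)$, in amortized time $O((k+c_M)\log^4 n)$;*

*(b) $R(G)$, in amortized time $O((k+c_R)\log^4 n)$;*

*(c) $R(G)$ and the persistence diagram, in amortized time $O((k+c_R+d)\log^4 n)$.*

Part (b) gives fully dynamic single-linkage clustering of general graphs. In the setting of [9] we obtain a better bound.

**Theorem 1.2.** *If $G$ is always a forest, then $M(G)$ can be maintained deterministically in amortized time $O((1+c_M)\log^2 n)$ per update.*

The same bound follows for the dendrogram of a weighted forest. Indeed, one of the two halves of a subdivided edge only attaches or detaches a leaf smaller than its neighbour, and this changes at most two fathers.

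Our last result shows that the terms $c_M$ and $c_R$ cannot be dropped. The *OMv conjecture* [14] states that for no $\varepsilon>0$ can one, in total time $O(N^{3-\varepsilon})$, multiply an $N\times N$ Boolean matrix by $N$ vectors, returning each product before the next vector is revealed.

**Theorem 1.3.** *Assume the OMv conjecture, and let $\varepsilon>0$. Even for forests, no algorithm with preprocessing time $O(n^{3/2-\varepsilon})$ and amortized time $O(n^{1/2-\varepsilon})$ per operation can*

*(a) support edge updates and queries for the father of a vertex in $M(G)$, or in $R(G)$; or*

*(b) maintain the persistence diagram under edge updates, even if $d=O(1)$ for every update.*

### 1.3. Outline of paper

In Section 2 we describe the certificates, and prove Theorem 1.2 by performing and inverting splices. In Section 3 we give a procedure that repairs an arbitrary increasing forest, and deduce Theorem 1.1. Theorem 1.3 is proved in Section 4.

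We do not claim that the logarithmic factors are optimal. In particular, we do not know whether deletions from a forest can be done in time $O((1+c_M)\log n)$.

## 2. Splicing and unsplicing

### 2.1. Three data structures

We use the following known results.

**(D1)** [2, 17] A rooted forest can be maintained under changes of father, with queries for the root of a vertex, its depth, its ancestor at a given depth, and $\mu(v)$. Each operation takes time $O(\log n)$.

In an increasing forest, both the vertices and the values of $\mu$ are monotone along a root path. Binary search therefore finds $\delta(z)$ in time $O(\log^2 n)$. In the same time it finds $\operatorname{top}(v,t)$, which for $v>t$ denotes the least vertex greater than $t$ among $v$ and its ancestors.

**(D2)** [15] A spanning forest of a graph can be maintained deterministically in amortized time $O(\log^2 n)$ per update. An inserted edge joins the forest exactly when its ends were disconnected. A deleted forest edge is replaced by one reconnecting edge, if there is one, and this edge is reported. The forest does not change otherwise.

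**(D3)** [15] Given a total order on edges, the spanning forest chosen by Kruskal's algorithm can be maintained deterministically in amortized time $O(\log^4 n)$ per update. Each update causes $O(1)$ changes in the forest, and they are reported.

### 2.2. Witness functions

The following characterization is in essence standard [16]. We state it in terms of the functions $g$ of [11].

**Lemma 2.1.** *An increasing forest $F$ on the vertices of $G$ equals $M(G)$ if and only if both of the following hold.*

**(C)** *Every edge of $G$ joins a vertex to one of its descendants in $F$.*

**(W)** *Every non-root vertex $v$ has a* witness *$g(v)\in\mathfrak h(v)$ that is adjacent in $G$ to $f(v)$.*

*Proof.* The forest $M(G)$ has both properties by construction. Conversely, (W) and downward induction on $v$ show that $\mathfrak h(v)$ is connected in $G$. By (C), an edge leaving $\mathfrak h(v)$ ends at an ancestor of $v$, which is smaller than $v$. So $\mathfrak h(v)$ is the component of $v$ in $G_{\ge v}$. A rooted forest is determined by its hooks. ∎

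Let $x>y$ lie in different trees of an increasing forest. Their *splice* [11] arranges the vertices of the root paths of $x$ and $y$ into one increasing chain, and leaves all other fathers unchanged. Every ancestor of a vertex remains an ancestor, so hooks can only grow.

**Lemma 2.2.** *If $x>y$ lie in different components of $G$, then $M(G+xy)$ is obtained from $M(G)$ by the splice of $x$ and $y$.*

*Proof.* Condition (C) persists for the old edges. It holds for $xy$ because $y$ becomes an ancestor of $x$.

A vertex whose father is unchanged keeps its witness. Any other vertex $v$ is on the merged chain, directly after its new father $u$. If $u=y$, then $x$ is a witness for $v$. Otherwise $u$ has a son $u'$ on its old path, since $x$ is the last vertex of the chain. Then $u'\ge v$, so $u'$ is in the new hook of $v$, and the old witness of $u'$ is a witness for $v$. Now apply Lemma 2.1. ∎

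### 2.3. Inverting the splice

**Lemma 2.3.** *Let $G$ be a forest with an edge $xy$. Call an edge of $M(G)$* crossing *if its ends lie on different sides of $xy$. List the crossing edges as $p_iq_i$, with $p_i=f(q_i)$ and $q_1<\dots<q_r$. Then $M(G-xy)$ is obtained from $M(G)$ by setting*
$$f(q_1)=0,\qquad f(q_i)=p_{i-1}\quad(2\le i\le r).$$
*In particular, $c_M=r$.*

*Proof.* By Lemma 2.2, $M(G)$ is the splice of $x$ and $y$ in $M(G-xy)$. Edges off the merged chain are not crossing. The chain consists of $r+1$ runs, taken alternately from the two old root paths. The $i$th run ends at $p_i$ and the next begins at $q_i$. Joining alternate runs restores the old paths. ∎

*Proof of Theorem 1.2.* Keep $F=M(G)$ in (D1), and keep the simple graph $G\cup F$ in (D2). We maintain the invariant that the spanning forest of (D2) is $G$ itself.

To insert $xy$ with $x>y$, first insert it in (D2), where it joins the spanning forest. Then perform the splice as in [9, 12]. Start with $(a,b)=(x,y)$. Find $q=\operatorname{top}(a,b)$, let $p=f(q)$, and set $f(q)=b$. If $p\ne0$, repeat with $(a,b)=(b,p)$. Each round gives a new vertex its final father, so there are $c_M$ rounds.

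To delete $xy$, remove it from (D2). As long as a replacement is reported, record it and remove it as well. Each replacement joins the two sides of $xy$, so it is a crossing edge of $F$. The process stops exactly when no such edge remains. We then know all crossing edges, counting $xy$ if it was an edge of $F$, and the spanning forest is $G-xy$. Sort these edges and apply Lemma 2.3.

In both cases, finish by updating the edges of $F\setminus G$ in (D2). The ends of each such edge are connected in $G$, so the invariant is preserved. We have used $O(1+c_M)$ operations, each of amortized cost $O(\log^2 n)$. ∎

**Example.** Let $G$ have edges $15, 35, 26, 46, 56$. Then $M(G)$ is the chain $1<2<\dots<6$. Deleting $56$ changes five fathers, and leaves the chains $1<3<5$ and $2<4<6$. Inserting $45$ then changes four fathers. Yet the net effect of the two updates is only to change $f(6)$ from $5$ to $4$.

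A general graph performs such an exchange whenever a spanning edge is replaced. So Theorem 1.1 does not follow by applying Theorem 1.2 to a spanning forest.

## 3. Repairing a forest, and a proof of the main result

### 3.1. Defects

Let $F$ be any increasing forest on the vertices of $G$. The *weight* of an edge is its smaller end. We run Kruskal's algorithm twice on the multigraph $G\sqcup F$, taking the edges by decreasing weight.

**Definition 3.1.** Let $S_1$ be the spanning forest obtained when, among edges of equal weight, those of $G$ precede those of $F$. Let $S_2$ be obtained when those of $F$ precede those of $G$. Remaining ties are broken in any fixed way. A *defect* is an edge of $F$ in $S_1$, or an edge of $G$ in $S_2$.

The two kinds of defect detect failures of (W) and (C), respectively. Write $f^*$ for the father function of $M(G)$.

**Lemma 3.2.** *There is no defect if and only if $F=M(G)$. Otherwise, consider a defect of maximum weight $t$.*

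*(a) If it is an edge $ts$ of $F$, then $f(s)=t\ne f^*(s)$.*

*(b) If it is an edge $ty$ of $G$, and $s=\operatorname{top}(y,t)$ in $F$, then $f^*(s)=t\ne f(s)$.*

*Proof.* Let $u$ be a vertex such that every vertex greater than $u$ has the same sons in $F$ and in $M(G)$. Then $F_{>u}=M(G)_{>u}$, so $F_{>u}$, $G_{>u}$ and their union have the same components. These are the classes that either run of Kruskal's algorithm has formed on the vertices $>u$ when it reaches weight $u$. At that moment $u$ is isolated.

Identify each component with its least vertex, which is its root in $F_{>u}$. The set $A$ of components joined to $u$ in $G$ is the set of sons of $u$ in $M(G)$. The set $B$ of components joined to $u$ in $F$ is the set of sons of $u$ in $F$.

Each run accepts one edge of weight $u$ for each member of $A\cup B$. In $S_1$ this edge comes from $F$ exactly for the members of $B\setminus A$. In $S_2$ it comes from $G$ exactly for the members of $A\setminus B$.

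Hence there is no defect if $F=M(G)$. Otherwise, the maximum weight of a defect is the largest vertex $t$ whose sons differ in the two forests. The description of the accepted edges, with $u=t$, gives (a) and (b). ∎

When there is no defect, the same argument shows that $S_1$ consists of the edges $\{f(v),g(v)\}$ for a witness function $g$. Thus $S_1$ stores, for each tree, one term of the hook expansion.

**Construction 3.3.** While there is a defect, choose one of maximum weight $t$, and define $s$ as in Lemma 3.2.

- **Case 1.** If it is an edge of $F$, set $f(s)=0$.
- **Case 2.** If it is an edge of $G$, set $f(s)=t$.

Then update $S_1$ and $S_2$.

**Proposition 3.4.** *Suppose that initially $f(v)\neq f^*(v)$ for $c$ vertices $v$. Then Construction 3.3 ends with $F=M(G)$ after at most $2c$ rounds.*

*Proof.* The forest stays increasing. By Lemma 3.2, a vertex whose father is correct is never chosen as $s$. Case 2 gives $s$ its correct father. Case 1 requires $f(s)\ne0$, so after it $s$ can be chosen again only in Case 2. Each of the $c$ vertices is therefore chosen at most twice. ∎

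In the Example, Construction 3.3 first finds the defect $56$ and sets $f(6)=0$. It then finds the defect $46$, sets $f(6)=4$, and stops.

### 3.2. The reduced forest

To avoid paying for non-critical vertices, we contract increasing paths, as is done in static algorithms for merge trees [4].

For a vertex $v$ that is not a peak, let $\operatorname{up}(v)>v$ be its largest neighbour. The edges $\{v,\operatorname{up}(v)\}$ form a forest $Z$ rooted at the peaks. Let $\beta(v)$ be the root of $v$ in $Z$.

Run Kruskal's algorithm on $G$, taking $Z$ first and then the other edges by decreasing weight. Call the accepted edges outside $Z$ *passes*. For $u$ not a peak, put
$$Y(u)=\{\operatorname{up}(u)\}\cup\{y>u:\ uy\text{ is a pass}\}.$$
Let $G^\circ$ have the vertices of $G$, and the edges $\{u,\beta(y)\}$ for all saddles $u$ and all $y\in Y(u)$.

**Lemma 3.5.** *The set $Y(u)$ has exactly one vertex in each component of $G_{>u}$ adjacent to $u$. In particular, the saddles are the smaller ends of the passes. Moreover, $M(G^\circ)=R(G)$.*

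*Proof.* When Kruskal's algorithm reaches weight $u$, its classes are the components of $Z\cup G_{>u}$. A path in this graph between two vertices $>u$ stays in $G_{>u}$. Otherwise its least vertex would be the smaller end of two edges of $Z$, which is impossible.

So distinct components of $G_{>u}$ lie in distinct classes, and $u$ lies in the class of $\operatorname{up}(u)$. One pass is then accepted for every other component adjacent to $u$. This proves the first two assertions.

Let $u$ be a saddle, and let $s$ be a son of $u$ in $M(G)$. The critical vertices in the hook of $s$ form the hook of one son of $u$ in $R(G)$. Every edge of $R(G)$ arises in this way. If $y$ is the vertex of $Y(u)$ in the hook of $s$, then $\beta(y)$ is a peak in the same hook, since the path from $y$ to $\beta(y)$ is increasing.

Thus the edges of $G^\circ$ join each saddle to the hook of each of its sons in $R(G)$, and there are no other edges. Conditions (C) and (W) hold, and Lemma 2.1 applies. ∎

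One update can change $\beta$ at many vertices, so we store $G^\circ$ implicitly. Add a copy $\hat v$ of each vertex $v$, and let $\hat G$ have the following edges:

- a copy of $Z$ on the new vertices, and an edge $z\hat z$ for each peak $z$, all of infinite weight;
- an edge $u\hat y$ of weight $u$, for each saddle $u$ and each $y\in Y(u)$.

The edges of infinite weight form a forest, and contracting them gives $G^\circ$. Since $\beta(y)>u$, the weight $u$ agrees with the weight of the contracted edge. So the defects of $G^\circ\sqcup F$ are obtained by running Kruskal's algorithm on $\hat G\sqcup F$ and ignoring the edges of infinite weight.

### 3.3. Persistence pairs

For any increasing forest and any vertex $z$, let $\delta(z)$ be the largest $u$ among $z$ and its ancestors with $\mu(u)>z$, or $0$ if there is none. For a peak, $M(G)$ and $R(G)$ give the same value, because this $u$ is a saddle and $\mu$ takes its values at peaks.

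**Lemma 3.6.** *Let $F$ and $F'$ be increasing forests on the same vertices, both stored in (D1). Suppose that the $c$ vertices with $f(v)\ne f'(v)$ are given. Then the set $D=\{z:\delta(z)\ne\delta'(z)\}$ can be listed in time $O((c+|D|)\log^2 n)$.*

*Proof.* Terms with argument $0$ are omitted below. Let
$$X=\{\mu(v),\ \mu'(v),\ \mu(f'(v)),\ \mu'(f(v))\ :\ f(v)\ne f'(v)\}.$$
We *examine* a vertex $z$ by computing $\delta(z)$ and $\delta'(z)$. Examine every vertex of $X$. Whenever an examined vertex $z$ lies in $X\cup D$, also examine $\mu(\delta(z))$ and $\mu'(\delta'(z))$, unless this has been done already. In all, $O(c+|D|)$ vertices are examined.

We show by induction on $z$ that every $z\in D\setminus X$ is examined. By symmetry, assume $u=\delta(z)>\delta'(z)$. Each vertex $v\ne u$ on the path from $z$ to $u$ in $F$ has $\mu(v)=z$. Since $z\notin X$, it has $f'(v)=f(v)$. The path therefore lies in $F'$ too, and $u>\delta'(z)$ gives $\mu'(u)=z$.

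Let $w$ be the son of $u$ in $F$ with $\mu(w)=\mu(u)>z$. It is not on the path just described. Also $f'(w)=u$, since otherwise $z=\mu'(f(w))$ would lie in $X$. Hence $y=\mu'(w)$ is smaller than $z$, and
$$\delta'(y)=u,\qquad z=\mu'(\delta'(y)).$$

It remains to show that $y\in X\cup D$. If $y\notin X$, then the path from $y$ to $w$ in $F'$ also lies in $F$, by the argument above. Since $\mu(w)>y$, this gives $\delta(y)\ge w>u$, so $y\in D$. By induction $y$ is examined, and hence so is $z$. ∎

*Proof of Theorem 1.1.* (a) Keep $F$ in (D1), keep $S_1$ and $S_2$ in two copies of (D3), and keep the defects in a search tree ordered by weight. If an edge lies in both $G$ and $F$, each copy of (D3) stores only the occurrence that comes first in its order, since the other is never accepted.

Apply the $k$ updates to $G$, leaving $F$ unchanged, and then run Construction 3.3. By Proposition 3.4 there are at most $2c_M$ rounds. Each uses $O(1)$ operations of (D1) and (D3), and at most one binary search. This gives the bound.

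(b) Keep the neighbours of each vertex in a search tree, keep $Z$ in (D1), and keep the passes in a further copy of (D3). An edge update changes $\operatorname{up}$ only at its smaller end. It therefore changes $O(1)$ edges of $Z$, passes, peaks, saddles and edges of $\hat G$.

Now proceed as in (a), starting from the old reduced forest and using $\hat G$ in place of $G$. In Case 2 the defect is an edge $t\hat y$, and its end $\beta(y)$ in $G^\circ$ is found by a root query in $Z$. By Lemma 3.5 and Proposition 3.4, the new $R(G)$ is reached in at most $2c_R$ rounds.

(c) Keep a second copy of the reduced forest, one batch behind. After running (b), apply Lemma 3.6 to the two forests, and then bring the copy up to date.

Only $O(k)$ vertices change their type (peak, saddle or neither), and these vertices are known. A vertex that remains a saddle has $\delta(z)=z$ in both forests, and one that remains non-critical has $\delta(z)=0$ in both. Hence $|D|=O(k+d)$. The set $D$, together with the vertices that change type, determines all changes in the diagram. ∎

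**Remark.** The proof uses (D3) as a black box. With the deterministic algorithm of [5], whose worst-case update time is $n^{o(1)}$, the bounds of Theorem 1.1 hold in the worst case with $n^{o(1)}$ in place of $\log^4 n$.

## 4. Lower bounds

Let $A$ be an $N\times N$ Boolean matrix. We build a forest with $n=O(N^2)$ vertices, which has vertices $a_{ij}$ and $s_{ij}$ only when $A_{ij}=1$. In decreasing order, the vertices are:

1. the *anchors* $z,\ z_1,\dots,z_N,\ z'_0,\dots,z'_N$;
2. the groups $a_{i1}>\dots>a_{iN}>p_i$, for $i=N,N-1,\dots,1$;
3. $o>o_1>\dots>o_N>s_0$;
4. the groups $s_{i1}>\dots>s_{iN}>s_i$, for $i=1,2,\dots,N$.

The initial edges are $oz$, all $o_jz_j$, all $s_iz'_i$, and the edges $o_js_{ij}$ and $s_{ij}a_{ij}$ for $A_{ij}=1$.

To *select* column $j$, insert $oo_j$ and then delete $o_jz_j$. Given a vector $v$, we select the columns with $v_j=1$, find the $N$ entries of $Av$ as described below, and then undo the selections in reverse order. The graph is a forest at all times.

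*Proof of Theorem 1.3.* (a) To find $(Av)_i$, insert $os_{i-1}$, ask for the father of $s_{i-1}$, and delete the edge again.

The vertices below $s_{i-1}$ that are adjacent to its hook are the $s_{i'j}$ with $i'\ge i$ and $j$ selected. Its father is the largest of these, so it has the form $s_{ij}$ exactly when $(Av)_i=1$. The vertex $s_{i-1}$ and all the $s_{i'j}$ are saddles, so the answer is the same in $R(G)$.

(b) To find $(Av)_i$, insert $op_i$, insert $os_i$, and delete $oz$. Read $\delta(p_i)$, and undo the three updates in reverse order.

At all times the peaks are the anchors, the $p_i$ and the $a_{ij}$. We have $\delta(a_{i'j})=s_{i'j}$ whenever the component of $o_j$ in $G_{>s_{i'j}}$ contains a vertex larger than $a_{i'j}$. An anchor is such a vertex, except possibly when $j$ is selected and $oz$ is absent. In that state:

- if $i'<i$, the component contains $p_i>a_{i'j}$;
- if $i'>i$, it contains the anchor $z'_i$, reached through $s_i$;
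- if $i'=i$ and $j$ is not the first selected column $j_0$ with $A_{ij_0}=1$, it contains $a_{ij_0}>a_{ij}$.

So $a_{ij_0}$ is the only one of these peaks whose pair can change. Among the other peaks, an update affects only $z$, $z'_i$, $p_i$, or the anchor $z_j$ of the column being selected or released. Hence $d=O(1)$ for every update.

When $oz$ is absent, $p_i$ is the largest vertex of its component until the level $s_{ij_0}$ is reached, or the level $s_i$ if $j_0$ does not exist. Therefore $\delta(p_i)\ne s_i$ exactly when $(Av)_i=1$.

In both (a) and (b), each vector uses $O(N)$ operations. For $\varepsilon<1/2$, which we may assume, the total time for $N$ vectors would be
$$O\big(N^2+n^{3/2-\varepsilon}+N^2n^{1/2-\varepsilon}\big)=O(N^{3-2\varepsilon}).$$
This contradicts the OMv conjecture. ∎
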